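\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\iz}{\mathcal{I}_Z}
\newcommand{\dd}{\mathcal{D}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Moduli of Distributions via Normal Sheaves}
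\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corr\^ea, Jardim and Muniz proved that taking singular schemes defines a morphism from the moduli space of codimension one distributions on a smooth projective variety to the Hilbert scheme, and they described its fibers. We give a short, self-contained proof of this theorem that uses neither reflexive hulls in families, nor flattening stratifications, nor Koszul cohomology. As an application, we recover their result on distributions with isolated singularities on $\pp^3$ from one explicit matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebraic study of spaces of Pfaff equations goes back to Jouanolou \cite{Jou}, who parameterized them by twisted differential forms. A second point of view, due to Pourcin \cite{Pou} and developed in \cite{Qua,CCJ}, records a distribution $\sF$ on a variety $X$ by its normal sheaf $N_\sF=TX/T_\sF$. The distributions whose tangent sheaf $T_\sF$ has Hilbert polynomial $P$ then form an open subscheme $\dd^P(X)$ of a Quot scheme.

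A recurring question is how much of a distribution can be read from its singular scheme $\sing(\sF)$; see G\'omez-Mont and Kempf \cite{GK}, Campillo and Olivares \cite{CO}, and Araujo and Corr\^ea \cite{AC}. In codimension one, Corr\^ea, Jardim and Muniz \cite[Theorem A]{CJM} turned this into a question about the fibers of a morphism. Our purpose is to give a simpler proof of their theorem, which we state as follows.

\begin{thmintro}\label{thmA}
Let $(X,H)$ be a polarized smooth projective variety over an algebraically closed field $\kappa$, and let $P$ be the Hilbert polynomial of the tangent sheaf of a codimension one distribution on $X$.
\begin{enumerate}
\item The assignment $\sF\mapsto\sing(\sF)$ is given by a morphism of schemes
\[
\Sigma\colon\dd^P(X)\longrightarrow\Hilb(X).
\]
In particular, each connected component of $\dd^P(X)$ is mapped into a single $\Hilb^Q(X)$.
\item Suppose that $\Pic(X)=\mathbb{Z}\cdot H$. Then $P$ determines an integer $c$ such that all of $\dd^P(X)$ is mapped into $\Hilb^Q(X)$, where
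\[
Q(t)=P_{\oo_X}(t)-P_{TX}(t-c)+P(t-c).
\]
The fiber over any $Z\in\Hilb^Q(X)$ is a Zariski open subset of $\pp\big(H^0(\Omega^1_X(c)\otimes\iz)\big)$.
\item For $X=\pp^n$, the space $H^0(\Omega^1_{\pp^n}(c)\otimes\iz)$ is isomorphic to the space of relations with linear coefficients among a basis of $H^0(\iz(c-1))$. If $Z$ lies on no hypersurface of degree at most $c-2$, that is, if $H^0(\iz(c-2))=0$, these are the linear first syzygies of the homogeneous ideal $I(Z)$.
\end{enumerate}
\end{thmintro}

In (ii) we take $H$ to be the ample generator, as in \cite[Section 3]{CJM}; a power of $H$ gives the same schemes and only rescales $t$. Item (i) contains a necessary correction. The statement in \cite{CJM} asserts that one polynomial $Q$ serves for all of $\dd^P(X)$ with no hypothesis on $\Pic(X)$, and this fails on $\pp^1\times\pp^1$; see Remark \ref{rem:counter}.

The three items are Theorem \ref{teo:morphism}, Proposition \ref{prop:fiber} and Proposition \ref{prop:syz}. Let us compare their proofs with the earlier ones.

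For (i), the argument in \cite{CJM} quotes a lemma of Koll\'ar \cite[Lemma 6.13]{Kol}, by which the double dual of a family $N$ of normal sheaves is invertible. It then identifies $N^{\vee\vee}$ with $\det N$ and appeals to base change for determinants. We only need one map from the universal normal sheaf to a line bundle, and we construct it directly from a resolution. Everything required about flatness comes from one textbook lemma, whose proof we include. The device of taking determinants in a resolution and extending across codimension two is classical, and we claim no novelty for it: it underlies \cite{Fog,KM} and Koll\'ar's lemma itself; see also the treatment of ideal sheaves in \cite[Section 2]{PT}.

For (ii), the proof in \cite{CJM} applies the flattening stratification to a family of zero schemes and orders the strata by their Hilbert polynomials. We observe instead that the fiber consists of the surjective maps $TX\to\iz(c)$, and surjectivity is an open condition.

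For (iii), both \cite{CJM} and the later extension to $p$-forms by Muniz \cite{Mun} pass through the first cohomology of a higher exterior power of the Euler sequence, and through the computation of $\Tor$ by Koszul cohomology \cite[Theorem 5.8]{Eis}. We just take global sections of the Euler sequence itself. The resulting formula is the one given as an algorithm in \cite[Section 4]{CJM}; our point is that it already proves the statement.

The first application made in \cite{CJM} concerns isolated singularities on $\pp^3$, and it too has a short proof.

\begin{thmintro}[{\cite[Theorem B]{CJM}}]\label{thmB}
Let $R=\kappa[x_0,\dots,x_3]$, and suppose that a codimension one distribution of degree $d\geq1$ on $\pp^3$ has a zero-dimensional singular scheme $Z$. Then the minimal free resolution of $I(Z)$ is
\[
0\to R(-3d-2)\to R(-2d-1)^4\oplus R(-d-2)\to R(-d-1)^4\oplus R(-2d)\to I(Z)\to0 .
\]
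The fiber of $\Sigma$ over $Z$ is a dense open subset of $\pp^4$ when $d=1$, and one point when $d\geq2$.
\end{thmintro}

We do not revisit the case-by-case study of degree one distributions in \cite[Theorem C]{CJM}.

\section{Distributions and Flat Families}\label{sec:fam}

The field $\kappa$ is algebraically closed, of any characteristic, and $X$ is a smooth projective variety of dimension $n$ with an ample line bundle $H=\oo_X(1)$. Points are closed points, and $\pp(V)$ is the space of lines in $V$.

A \emph{codimension one distribution} $\sF$ is an exact sequence
\[
0\longrightarrow T_\sF\longrightarrow TX\longrightarrow N_\sF\longrightarrow0
\]
in which $N_\sF$ is torsion free of rank one. Its isomorphism class is the datum of the subsheaf $T_\sF\subset TX$. Being torsion free, $N_\sF$ is invertible outside a closed subset of codimension at least two.

The ideal of $Z=\sing(\sF)$ is by definition the image of the induced map $\Omega_X^{n-1}\otimes\det T_\sF\to\oo_X$. After a twist by $M=\det TX\otimes(\det T_\sF)^{-1}$, this map becomes a $1$-form $TX\to M$ with image $\iz\otimes M$. Where $N_\sF$ is invertible, the form is surjective with kernel $T_\sF$. As $M$ and $N_\sF$ are torsion free, its kernel is $T_\sF$ everywhere, so $N_\sF\simeq\iz\otimes M$. If also $N_\sF\simeq\mathcal{I}_{Z'}\otimes M'$, with $M'$ invertible and $Z'$ of codimension at least two, then the resulting isomorphism $M\simeq M'$ off $Z\cup Z'$ extends to $X$, whence $Z'=Z$. We will only use the singular scheme through this description:
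\begin{equation}\label{eq:sing}
\parbox{0.85\textwidth}{$\sing(\sF)$ is the unique closed subscheme $Z$ of codimension at least two such that $N_\sF$ is isomorphic to a twist of $\iz$ by a line bundle.}
\end{equation}

The moduli space $\dd^P(X)$ is the open subscheme of $\Quot^{P_{TX}-P}(TX)$ where the quotient is torsion free \cite[Section 2]{CCJ}. It is quasi-projective, and we do not assume it to be reduced. A morphism $S\to\dd^P(X)$ is thus an $S$-flat quotient $N$ of $TX\boxtimes\oo_S$ whose restriction $N_s$ to each fiber $X_s=X\times\{s\}$ is torsion free with Hilbert polynomial $P_{TX}-P$.

We need two standard facts about flat families. The first is part of \cite[Theorem 22.5]{Mat}.

\begin{lema}\label{lem:flat}
Let $(A,\mathfrak m)\to B$ be a local homomorphism of Noetherian local rings, and let $M$ be a finite $B$-module that is flat over $A$.
\begin{enumerate}
\item If a map $u\colon M'\to M$ of finite $B$-modules is injective modulo $\mathfrak m$, then it is injective and its cokernel is flat over $A$.
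\item If $M/\mathfrak mM$ is free over $B/\mathfrak mB$, then $M$ is free over $B$.
\end{enumerate}
\end{lema}

\begin{proof}
Since $M$ is flat, induction on the length shows that $u\otimes_AT$ is injective for every $A$-module $T$ of finite length. Let $\mathfrak a\subset A$ be an ideal and take $T=A/(\mathfrak a+\mathfrak m^k)$. We find that the kernel of $u\otimes A/\mathfrak a$ lies in $\bigcap_k\mathfrak m^k(M'/\mathfrak aM')$, which is zero by Krull's intersection theorem. The case $\mathfrak a=0$ says that $u$ is injective, and the general case then says that $\Tor_1^A(\coker u,A/\mathfrak a)=0$. This proves (i). For (ii), lift a basis to a map $B^r\to M$; it is surjective by Nakayama's lemma and injective by (i).
\end{proof}

The second is the relative form of Hartogs' theorem, and it follows from the first.

\begin{lema}\label{lem:hartogs}
Let $S$ be of finite type over $\kappa$, and let $j\colon U\hookrightarrow X\times S$ be an open subset whose complement has codimension at least two in every fiber $X_s$. Then $L=j_*(L|_U)$ for every line bundle $L$ on $X\times S$.
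\end{lema}

\begin{proof}
Let $B$ be the local ring of a point $(x,s)\notin U$, and $J\subset B$ the ideal of the complement of $U$. We must show that a regular function $h$ on $\Spec B\setminus V(J)$ comes from a unique element of $B$. The image of $J$ in the regular ring $\oo_{X,x}$ has height at least two, so there are $f,g\in J$ whose images form a regular sequence. By Lemma \ref{lem:flat}(i), $f$ and $g$ are nonzerodivisors on $B$, the ring $B/f^kB$ is flat over $\oo_{S,s}$ for every $k\geq 1$, and hence $g^k$ is a nonzerodivisor on it.

Write $h=a/f^k$ on $D(f)$ and $h=b/g^k$ on $D(g)$. Then $g^ka=f^kb$, so $f^k$ divides $a$. Thus $h$ agrees on $D(f)$ with an element of $B$. As $f$ is a nonzerodivisor, this element is unique and agrees with $h$ everywhere.
\end{proof}

\section{The Morphism to the Hilbert Scheme and Its Fibers}\label{sec:moduli}

To construct $\Sigma$, we show that the description \eqref{eq:sing} holds for the universal family.

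\begin{teo}\label{teo:morphism}
Let $S=\dd^P(X)$ and let $N$ be the universal quotient on $X\times S$. Then $N\simeq\mathcal{I}_{\mathcal Z}\otimes L$ for a line bundle $L$ and an $S$-flat closed subscheme $\mathcal Z\subset X\times S$ whose fiber over each $\sF\in S$ is $\sing(\sF)$. Consequently, $\mathcal Z$ defines a morphism $\Sigma\colon\dd^P(X)\to\Hilb(X)$ with $\Sigma(\sF)=\sing(\sF)$.
\end{teo}

\begin{proof}
As $X\times S$ is quasi-projective, there is an exact sequence of coherent sheaves
\begin{equation}\label{eq:res}
0\longrightarrow E_n\longrightarrow E_{n-1}\longrightarrow\cdots\longrightarrow E_0\longrightarrow N\longrightarrow0
\end{equation}
with $E_0,\dots,E_{n-1}$ locally free. Since $N$ is $S$-flat, so are the successive kernels, and the sequence stays exact on each $X_s$. Hence $E_n|_{X_s}$ is an $n$-th syzygy on a smooth $n$-fold, so it is locally free. By Lemma \ref{lem:flat}(ii), $E_n$ is locally free. Set
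\[
L=\det E_0\otimes(\det E_1)^{-1}\otimes\cdots\otimes(\det E_n)^{(-1)^n}.
\]

Let $j\colon U\hookrightarrow X\times S$ be the open set where $N$ is invertible. By Lemma \ref{lem:flat}(ii) it contains every point of $X_s$ at which $N_s$ is invertible, so its complement has codimension at least two in each fiber. On $U$, the sequence \eqref{eq:res} consists of vector bundles, and taking determinants gives $N|_U\simeq L|_U$. By Lemma \ref{lem:hartogs}, this isomorphism extends to a map
\[
u\colon N\longrightarrow j_*(N|_U)\simeq j_*(L|_U)=L .
\]

Each restriction $u_s\colon N_s\to L_s$ is generically an isomorphism and has torsion free source, so it is injective. By Lemma \ref{lem:flat}(i), $u$ is injective with $S$-flat cokernel. In other words, $u$ identifies $N$ with $\mathcal{I}_{\mathcal Z}\otimes L$ for an $S$-flat subscheme $\mathcal Z$ disjoint from $U$. Finally, $u_s$ identifies $N_s$ with $\mathcal{I}_{\mathcal Z_s}\otimes L_s$, so $\mathcal Z_s$ is the singular scheme by \eqref{eq:sing}.
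\end{proof}

By Lemma \ref{lem:hartogs}, $u$ is just the natural map $N\to j_*(N|_U)$, so $\Sigma$ does not depend on the resolution. The proof also applies unchanged when $X$ is not connected. We now turn to the fibers.

\begin{prop}\label{prop:fiber}
Suppose that $\Pic(X)=\mathbb Z\cdot H$ and $\dd^P(X)\neq\emptyset$. There is an integer $c$, determined by $P$, such that $\Sigma$ takes values in $\Hilb^Q(X)$ for $Q(t)=P_{\oo_X}(t)-P_{TX}(t-c)+P(t-c)$. Given $Z\in\Hilb^Q(X)$, put
\[
V=H^0(\Omega^1_X(c)\otimes\iz)=\Hom(TX,\iz(c)).
\]
Then the surjective maps form an open subset $W\subset\pp(V)$, and $\omega\mapsto\ker\omega$ is a bijective morphism $\alpha\colon W\to\Sigma^{-1}(Z)$.
\end{prop}

\begin{proof}
Let $\sF\in\dd^P(X)$ and let $Q$ be the Hilbert polynomial of its singular scheme. By \eqref{eq:sing} we have $N_\sF\simeq\mathcal I_{\sing(\sF)}(c)$ for some $c\in\mathbb Z$, so
\begin{equation}\label{eq:hilb}
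P_{TX}(t)-P(t)=P_{\oo_X}(t+c)-Q(t+c).
\end{equation}
Since $\deg Q\leq n-2$ and $\deg P_{\oo_X}=n$, the coefficient of $t^{n-1}$ determines $c$ from $P$. Then \eqref{eq:hilb} is the stated formula for $Q$.

Now fix $Z\in\Hilb^Q(X)$. By \eqref{eq:sing} and \eqref{eq:hilb}, the points of $\Sigma^{-1}(Z)$ are exactly the kernels of the surjections $TX\to\iz(c)$. Two surjections have the same kernel if and only if they differ by an automorphism of $\iz$. Such an automorphism is a scalar, because $\End(\iz)\subset H^0(X\setminus Z,\oo_X)=\kappa$. Hence $\alpha$ is a bijection.

Consider the tautological map $TX\boxtimes\oo_{\pp(V)}\to\iz(c)\boxtimes\oo_{\pp(V)}(1)$. The complement of $W$ is the image in $\pp(V)$ of the support of its cokernel, and this is closed because $X$ is projective. Over $W$ the tautological map is a flat family of quotients of $TX$, so it defines a morphism $W\to\dd^P(X)$. As $W$ is reduced, this morphism factors through $\Sigma^{-1}(Z)$.
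\end{proof}

Items (i) and (ii) of Theorem \ref{thmA} are now proved. We add two complements.

\begin{rem}\label{rem:iso}
The bijection $\alpha$ is an isomorphism onto the reduced fiber, and onto the scheme-theoretic fiber if $H^1(\oo_X)=0$. Indeed, let $T$ be the fiber with the scheme structure in question. The line bundle $L(-c)$ is trivial on $X_s$ for all $s\in T$. By cohomology and base change (\cite[\S5, Corollary 2]{Mum} in the first case, \cite[III.12.11]{Har} in the second), its restriction to $X\times T$ is the pullback of a line bundle $M$ on $T$. Since $\mathcal Z$ is flat and restricts to $Z\times T$, the universal quotient over $T$ is $\iz(c)\boxtimes M$. The quotient map is then a nowhere vanishing section of $V\otimes M$, which defines a morphism $\beta\colon T\to W$ with $\alpha\beta=\mathrm{id}_T$. As $\alpha$ is injective, $\beta\alpha$ fixes every point of the variety $W$, so $\beta\alpha=\mathrm{id}_W$.
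\end{rem}

\begin{rem}\label{rem:counter}
In general $P$ does not determine $Q$. Let $X=\pp^1\times\pp^1$ and $H=\oo(1,2)$, so that $TX=\oo(2,0)\oplus\oo(0,2)$. For $a,b\geq1$, a general map $\oo(-a,-b)\to TX$ is a pair of coprime forms of bidegrees $(a+2,b)$ and $(a,b+2)$. It defines a distribution whose singular scheme is their common zero scheme, so
\[
P(t)=(t-a+1)(2t-b+1),\qquad Q(t)=(a+2)(b+2)+ab .
\]
The pairs $(a,b)=(2,1)$ and $(1,3)$ both give $P(t)=2t(t-1)$, whereas $Q=14$ and $Q=18$ respectively.
\end{rem}

\section{Linear Syzygies and Distributions on \texorpdfstring{$\pp^n$}{Pn}}\label{sec:syz}

Let $R=\kappa[x_0,\dots,x_n]$, and let $I=I(Z)=\bigoplus_kH^0(\iz(k))$ be the saturated ideal of a closed subscheme $Z\subset\pp^n$. When $I_{c-2}=0$, the \emph{linear first syzygies} of $I$ are, as in \cite{CJM}, the minimal first syzygies of degree $c$; they form the space $\Tor_1^R(I,\kappa)_c$.

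\begin{prop}\label{prop:syz}
Let $G_1,\dots,G_r$ be a basis of $I_{c-1}$. Then $(\ell_1,\dots,\ell_r)\mapsto\sum_iG_i\,d\ell_i$ is an isomorphism
\[
\Big\{(\ell_1,\dots,\ell_r)\in R_1^{\oplus r}\ \Big|\ \sum_i\ell_iG_i=0\Big\}\stackrel{\sim}{\longrightarrow}H^0(\Omega^1_{\pp^n}(c)\otimes\iz).
\]
If $I_{c-2}=0$, its source is the space of linear first syzygies of $I$.
\end{prop}

\begin{proof}
The Euler sequence $0\to\Omega^1_{\pp^n}\to R_1\otimes\oo_{\pp^n}(-1)\to\oo_{\pp^n}\to0$ is locally split, so it stays exact after tensoring with $\iz(c)$. Taking global sections gives
\[
H^0(\Omega^1_{\pp^n}(c)\otimes\iz)=\ker\big(R_1\otimes I_{c-1}\longrightarrow I_c\big),
\]
where the map is multiplication and $\ell\otimes G$ stands for the form $G\,d\ell$. Every tensor is uniquely written as $\sum_i\ell_i\otimes G_i$, which proves the first claim.

If $I_{c-2}=0$, then $I$ is minimally generated by the $G_i$ together with forms of degree at least $c$. No homogeneous relation among minimal generators has a nonzero constant coefficient. So there are no relations of degree less than $c$, and those of degree $c$ are the relations $\sum_i\ell_iG_i=0$.
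\end{proof}

This completes the proof of Theorem \ref{thmA}.

We finish with Theorem \ref{thmB}. Recall that the \emph{degree} of a distribution on $\pp^n$ is $d=c-2$. The shape of the resolution is also a case of a theorem of Migliore and Peterson \cite{MP}; see \cite[Theorem 1]{BF}. The proof in \cite{CJM} finds five generators of $I(Z)$ by a cohomology computation, quotes the fact that $Z$ is arithmetically Gorenstein, and applies the structure theorem of Buchsbaum and Eisenbud. We write the resolution down instead. The five generators are a specialization of those of a Huneke--Ulrich ideal \cite{HU}, which in this size is known to be generated by Pfaffians.

We need only the acyclicity half of \cite[Theorem 2.1]{BE}. Let $\Phi$ be an alternating $5\times5$ matrix with entries in the maximal ideal of a Noetherian local ring $A$, and let $g$ be the row of its signed $4\times4$ Pfaffians, so that $\Phi g^T=0$. If the entries of $g$ generate an ideal of grade three, then
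\[
0\longrightarrow A\stackrel{g^T}{\longrightarrow}A^5\stackrel{\Phi}{\longrightarrow}A^5\stackrel{g}{\longrightarrow}A
\]
is exact. The same holds for graded complexes over $R$, by localizing at the irrelevant ideal.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\omega=\sum_{i=0}^3A_i\,dx_i$ define the distribution. The $A_i$ have degree $d+1$, cut out $Z$ as a scheme, and satisfy $\sum_ix_iA_i=0$. The relations among the variables are generated by the trivial ones, so $A_i=\sum_jb_{ij}x_j$ for an alternating matrix $(b_{ij})$ of forms of degree $d$. Put
\[
\Phi=\begin{pmatrix}
0&b_{23}&-b_{13}&b_{12}&x_0\\
-b_{23}&0&b_{03}&-b_{02}&x_1\\
b_{13}&-b_{03}&0&b_{01}&x_2\\
-b_{12}&b_{02}&-b_{01}&0&x_3\\
-x_0&-x_1&-x_2&-x_3&0
\end{pmatrix}.
\]
Its signed Pfaffians are $g=(A_0,A_1,A_2,A_3,p)$, where $p=b_{01}b_{23}-b_{02}b_{13}+b_{03}b_{12}$. The identity $\Phi g^T=0$ shows that $x_ip\in(A_0,\dots,A_3)$ for all $i$. Hence the ideal $J=(A_0,\dots,A_3,p)$ also cuts out $Z$, and so it has grade three. The complex above is therefore a resolution of $R/J$. Its twists are those in the statement, and it is minimal because $d\geq1$. As its length is three, $R/J$ has depth one by the Auslander--Buchsbaum formula. Thus $J$ is saturated, that is, $J=I(Z)$.

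The resolution shows that $I(Z)_d=0$, and that the syzygies of degree $d+2$ form a space of dimension $5$ if $d=1$ and of dimension $1$ if $d\geq2$. Since the fiber over $Z$ is nonempty, Propositions \ref{prop:fiber} and \ref{prop:syz} give the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C. Araujo and M. Corr\^ea, \emph{On degeneracy schemes of maps of vector bundles and applications to holomorphic foliations}, Math. Z. \textbf{276} (2014), 505--515.

\bibitem{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{BF} I. Burban and H.-G. Freiermuth, \emph{Geometrical properties of sections of Buchsbaum--Rim sheaves}, arXiv:math/0010276.

\bibitem{CCJ} O. Calvo-Andrade, M. Corr\^ea and M. Jardim, \emph{Codimension one holomorphic distributions on the projective three-space}, Int. Math. Res. Not. (2020), no. 23, 9011--9074.

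\bibitem{CO} A. Campillo and J. Olivares, \emph{Polarity with respect to a foliation and Cayley--Bacharach theorems}, J. Reine Angew. Math. \textbf{534} (2001), 95--118.

\bibitem{CJM} M. Corr\^ea, M. Jardim and A. Muniz, \emph{Moduli of distributions via singular schemes}, Math. Z. \textbf{301} (2022), 2709--2731; arXiv:2010.02382.

\bibitem{Eis} D. Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem{Fog} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{GK} X. G\'omez-Mont and G. Kempf, \emph{Stability of meromorphic vector fields in projective spaces}, Comment. Math. Helv. \textbf{64} (1989), 462--473.

\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{HU} C. Huneke and B. Ulrich, \emph{Divisor class groups and deformations}, Amer. J. Math. \textbf{107} (1985), 1265--1303.

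\bibitem{Jou} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Mathematics 708, Springer, 1979.

\bibitem{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem{Kol} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990), 235--268.

\bibitem{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{MP} J. Migliore and C. Peterson, \emph{A construction of codimension three arithmetically Gorenstein subschemes of projective space}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3803--3821.

\bibitem{Mum} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{Mun} A. Muniz, \emph{$p$-forms from syzygies}, arXiv:2212.11845.

\bibitem{PT} R. Pandharipande and R. P. Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. \textbf{178} (2009), 407--447.

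\bibitem{Pou} G. Pourcin, \emph{Deformations of coherent foliations on a compact normal space}, Ann. Inst. Fourier \textbf{37} (1987), no. 2, 33--48.

\bibitem{Qua} F. Quallbrunn, \emph{Families of distributions and Pfaff systems under duality}, J. Singul. \textbf{11} (2015), 164--189.

\end{thebibliography}

\end{document}
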